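\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{probl}{Problem}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\tG}{\widetilde G}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\hfill{\normalsize MSC2020: 20D06, 20C33, 20E45}\\[1cm]
Products of elements of prime order\\ in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
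Let $S$ be a nonabelian finite simple group and $p$ any prime dividing $|S|$.
We prove that every element of $S$ is a product of at most four elements of
order~$p$. No smaller constant serves for all $S$ and $p$. The new case is that
of groups of Lie type and odd $p$. To treat it we extend a theorem of Gow on
products of regular semisimple classes to classes that are far from regular.
\end{abstract}

\section*{Introduction}

The purpose of this article is to answer the following question.

\begin{probl}
What is the least $k$ such that, for every nonabelian finite simple group $S$
and every prime $p$ dividing $|S|$, each element of $S$ is a product of at most
$k$ elements of order $p$?
\end{probl}

For fixed $S$ and $p$ the least such number is called the {\em $p$-width} of $S$
and is denoted by $w_p(S)$. The equality $w_2(S)=2$ means that $S$ is strongly
real. Problem 14.82 of the Kourovka notebook asked for the simple groups with
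this property, and their classification was completed by Vdovin and Gal't [1].
Most simple groups are absent from their list. Problem 1 asks how many factors
are needed in general, for involutions and for every other prime order.

Liebeck and Shalev [2] showed that $w_p(S)$ is bounded by an absolute constant.
Malcolm [3] proved that $w_2(S)\le4$. By a theorem of Kn\"uppel and Nielsen [4],
equality holds for $\PSL_n(q)$ when $n,q\ge6$ and $(n,q-1)=1$. The question for
odd $p$ is raised in [3]. In [5] Malcolm proved that $w_p(S)\le3$ if $p$ is odd
and $S$ is alternating or sporadic, and he treated some families of Lie type of
small rank. More is known when the factors may have any $p$-power order: two
factors suffice in the defining characteristic [6], and three suffice for $p=2$
[7]. For factors of odd prime order in arbitrary groups of Lie type we know of
no earlier bound beyond that of [2]. We prove the following.

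\begin{theorem} {\em (Main Theorem)}
Let $S$ be a finite simple group of Lie type and let $p$ be an odd prime
dividing $|S|$. Then $w_p(S)\le4$.
\end{theorem}

\noindent With [3--5] and the classification of finite simple groups this
answers Problem~1.

\begin{theorem}
If $S$ is a nonabelian finite simple group and $p$ is a prime dividing $|S|$,
then every element of $S$ is a product of at most four elements of order $p$.
The constant four cannot be lowered.
\end{theorem}

The examples of width four have $p=2$. For odd $p$ two factors are not always
enough [5], and we do not decide whether three always are.

The classification in [1] starts from the fact that the semisimple elements of
${}^3D_4(q)$ are products of two involutions. The main step of our proof is a
counterpart of that fact for odd primes.

\begin{theorem}
Let $G$ be a quasisimple group of Lie type, of simply connected type and of
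characteristic $\ell$. Let $p\ne\ell$ be an odd prime dividing $|G|$. Assume that
$p\ge5$ in types $E_6$ and ${}^2E_6$, and that $p\ge7$ in types $F_4$, $E_7$ and
$E_8$. Then every regular semisimple element of $G$ is a product of two elements
of order $p$.
\end{theorem}

The plan of writing an element as a product of two regular semisimple elements,
and then splitting each of them in two, is taken from [3]. The covering theorem
we use is due to Guralnick and Tiep [8]. The idea of isolating the Steinberg
character $\ell$-adically in the Frobenius formula is due to Gow [9], who applied
it to two regular semisimple classes. In general $G$ has no regular elements of
order $p$. We overcome this by bounding the $\ell$-adic valuations of character
values. Our bounds are analogues of the bounds on absolute values in [10], but
they contain no constants depending on the rank, and so they apply over every
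field.

\section{Preliminary results}

Throughout, $\bG$ is a simple simply connected algebraic group in characteristic
$\ell$, $F$ is a Steinberg endomorphism, and $G=\bG^F$ is defined over
$\mathbb F_q$. We fix a regular embedding $\bG\le\widetilde\bG$. Thus
$\widetilde\bG$ has connected centre and derived subgroup $\bG$, and
$\widetilde\bG=\bG$ if $Z(\bG)=1$. Put $\tG=\widetilde\bG^F$. Centralizers of
semisimple elements are connected both in $\widetilde\bG$ and in its dual. We fix
an extension $v$ of the $\ell$-adic valuation to the algebraic numbers, with
$v(q)=1$ and $v(0)=\infty$. Standard facts on characters of these groups are in
[11--13], and those on Weyl groups are in [14].

\begin{lem} {\em [6, Theorem 3]}
If $G$ is quasisimple, then each noncentral element of $G$ is a product of two
unipotent elements.
\end{lem}

\begin{lem} {\em [8, Theorem 1.1], [7, Theorem 2.1 and Table 1]}
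If $G$ is quasisimple, then there are regular semisimple $y_1,y_2\in G$ with
$y_1^Gy_2^G\supseteq G\setminus Z(G)$. In the exceptional types each $y_i$ may be
taken to be an $r_i$-element for a prime $r_i$. In types $F_4$, $E_6$, ${}^2E_6$,
$E_7$, $E_8$ one may also assume that the order of $q$ modulo $r_i$ lies in
$\{8,12\}$, $\{8,9\}$, $\{8,18\}$, $\{7,18\}$, $\{20,24\}$, respectively.
\end{lem}

The next lemma is the form of Gow's argument that we need.

\begin{lem}
Let $x,y\in G$ be semisimple, with $y$ regular. Suppose that
\begin{equation}
v(\chi(x))+v(\chi(x^{-1}))-v(\chi(1))>2v(|C_{\tG}(x)|)-v(|\tG|)
\end{equation}
for all $\chi\in\Irr(\tG)$ with $\chi(y)\ne0$ and $v(\chi(1))<v(|\tG|)$. Then $y$
is a product of a $\tG$-conjugate of $x$ and a $\tG$-conjugate of $x^{-1}$.
\end{lem}

\begin{proof}
The number of such factorizations is a positive multiple of
$\sum_\chi\chi(x)\chi(x^{-1})\chi(y^{-1})/\chi(1)$. The characters with
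$v(\chi(1))=v(|\tG|)$ are the products of the Steinberg character with the linear
characters of $\tG/G$. Together they contribute
$\pm|\tG:G|\,|C_{\tG}(x)|_\ell^2/|\tG|_\ell$. Since $|\tG:G|$ is prime to $\ell$,
this number has valuation equal to the right side of (1). Every other term has
larger valuation, because $\chi(y^{-1})$ is an algebraic integer. So the sum is
nonzero.
\end{proof}

For the rest of this section $G$ is not a Suzuki or Ree group. Let $x\in G$ be
semisimple and $\mathbf C=C_{\widetilde\bG}(x)$. Let $\bT$ be a maximally split
$F$-stable maximal torus of $\mathbf C$. Denote by $W$ and $W_x$ the Weyl groups
of $\widetilde\bG$ and $\mathbf C$ with respect to $\bT$, and by $N$ and $N_x$
their numbers of reflections. Then $v(|\tG|)=N$ and $v(|C_{\tG}(x)|)=N_x$. On the
cocharacter lattice of $\bT$ the map $F$ acts as $q\phi$, with $\phi$ of finite
order.

For $E\in\Irr(W)$ let $b(E)$ be the least degree in which $E$ occurs in the
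symmetric algebra of the reflection representation. Put $\tau(E)=N-b(E)$, and
define $\tau_x(E')=N_x-b(E')$ for $E'\in\Irr(W_x)$ in the same way.

We recall what we need from Lusztig's classification [12, Chapter 4, in
particular 4.23 and 4.26]. For $w\in W$ identify the characters of the twisted
torus $T_w$ with the fixed points of $wF$ on the dual torus $\bT^*$. A character
$\chi\in\Irr(\tG)$ determines a $W$-orbit $\mathcal O\subset\bT^*$ and, for
$s\in\mathcal O$, a family $\cF_s$ of irreducible representations of the
reflection group $W_s=C_W(s)$. The following hold.

\begin{itemize}
\item[(a)] Let $a$ be the $a$-invariant of $\cF_s$. Then $v(\chi(1))\le a$, and
$a\le b(E)$ for all $E\in\cF_s$. Put $D(\chi)=N-a$. Then $D(\chi)=0$ if and only
if $v(\chi(1))=N$. If $W_s$ has $N_s$ reflections, then $D(\chi)\ge N-N_s$.
\item[(b)] The multiplicity $\langle\chi,R_{T_w}(s)\rangle$ is zero unless
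$s\in\mathcal O$. For $s\in\mathcal O$ it equals $\sum_Em_E\tr(w\phi,E)$. Here
$E$ runs over the members of $\cF_s$ that are stable under the coset $W_sw\phi$,
suitably extended to it, and the coefficients $m_E$ do not depend on the choice
of $w$ in $W_sw$.
\item[(c)] If $W$ is of classical type or $|\cF_s|=1$, then there is an integer
$k=k(\chi)\ge0$ with $2^km_E\in\mathbb Z$ and $v(\chi(1))=a-v(2^k)$. One has
$k=0$ in type $A$ and whenever $|\cF_s|=1$.
\end{itemize}
Character values are algebraic integers, so by (a) inequality (1) holds whenever
\begin{equation}
2N_x<D(\chi).
\end{equation}
For large centralizers we need a finer estimate.

\begin{lem}
Suppose that $\mathbf C$ is a Levi subgroup, $\chi$ is as in {\rm(c)}, and
$\chi(x)\ne0$. Then there are $E\in\Irr(W)$ and an irreducible constituent $E'$
of $E|_{W_x}$ such that
$$\tau(E)\le D(\chi),\qquad v(\chi(x))\ge N_x-\tau_x(E')-v(2^k).$$
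If $W_s=W$, then $E\in\cF_s$.
\end{lem}

\begin{proof}
The characteristic function of a semisimple class is uniform
[13, Proposition 12.20], and this gives
$$\chi(x)=\frac1{|W_x|}\sum_{w\in W_x}Q_w\sum_{\theta\in\Irr(T_w)}
\theta(x)\langle\chi,R_{T_w}(\theta)\rangle .$$
Here $Q_w=\pm|\mathbf C^F|_{\ell'}/|T_w|=\sum_iq^i\tr(w\phi,H^i)$, where
$\bigoplus H^i$ is the coinvariant algebra of $W_x$.

Collect the terms according to the $W_x$-orbits on $\mathcal O$. Fix
$s\in\mathcal O$ and put $Y=W_x\cap W_s$. The elements $w\in W_x$ such that $wF$
fixes $s$, if there are any, form a coset $Yw_0$. The corresponding pairs
$(T_w,\theta)$ are geometrically conjugate in $\mathbf C$. The centre of
$\mathbf C$ is connected, so they all give the same value $\omega=\theta(x)$. By
(b), the orbit of $s$ contributes
$$\omega\sum_{E_0\in\cF_s}m_{E_0}\sum_iq^i\,
\tr\bigl(w_0\phi,(H^i\otimes E_0)^Y\bigr),$$
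with $E_0$ restricted as in (b). These traces are algebraic integers. Hence there
are $s$, $E_0\in\cF_s$ and $i$ such that $(H^i\otimes E_0)^Y\ne0$ and
$v(\chi(x))\ge i-v(2^k)$.

Choose an irreducible $W_x$-constituent $E'$ of $H^i$ that shares a
$Y$-constituent with $E_0$. Then $i\ge b(E')=N_x-\tau_x(E')$. By Mackey's
formula, the modules induced to $W$ from $E'$ and from $E_0$ have a common
irreducible constituent $E$. Since $E_0$ occurs in $E|_{W_s}$, we have
$b(E)\ge b(E_0)\ge a$, that is, $\tau(E)\le D(\chi)$. If $W_s=W$, then $E=E_0$.
\end{proof}

Suppose that $2\tau_x(E')\le(1-\eta)\tau(E)$, with $0<\eta\le1$, for all pairs
$E,E'$ that can occur in Lemma 4. Apply the lemma to $x$ and to $x^{-1}$ and use
(c). The left side of (1) is then at least $2N_x-N+\eta D(\chi)-v(2^k)$. So (1)
holds whenever
\begin{equation}
\eta D(\chi)>v(2^k).
\end{equation}

We now find $\eta$ for the classical types.

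\begin{lem}
Let $E'$ be an irreducible constituent of $E|_{W_x}$, where $E\in\Irr(W)$.
\begin{itemize}
\item[{\em (1)}] If $W=S_n$ and $W_x=\prod S_{m_j}$ with all $m_j\le m$, then
$\tau_x(E')\le(m/n)\tau(E)$.
\item[{\em (2)}] Let $W$ be of type $X_n$, where $X$ is $B$ or $D$, and let
$W_x=W(X_r)\times(S_m)^e$ with $n=r+em$ and $m\ge1$. Then
$2\tau_x(E')\le(1-1/n)\tau(E)$ in each of the following cases:
\begin{itemize}
\item[{\em (i)}] $e\ge2$, with $0\le r<n/2$ in type $B$ and $1\le r\le n/2$ in
type $D$;
\item[{\em (ii)}] $e=1$ and $n\ge4$, with $r=1$ in type $B$ and $r=2$ in type
$D$.
\end{itemize}
If $W$ is of type $B_3$ and $e=r=1$, then $2\tau_x(E')\le\frac34\tau(E)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E_\lambda$ and $E_{\lambda,\mu}$ be the usual irreducible modules of $S_n$
and $W(B_n)$, tensored with the sign character. The formulas for $b$ in
[14, Chapter 5] give
\begin{align*}
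\tau(E_\lambda)&=\tfrac12\textstyle\sum\lambda_i(n-\lambda_i),\\
\tau(E_{\lambda,\mu})&=\textstyle\sum\lambda_i(n-\lambda_i)+\sum\mu_i(n+1-\mu_i).
\end{align*}
For a constituent $E$ of the restriction of $E_{\lambda,\mu}$ to $W(D_n)$ they
give
$$\tau(E)=\textstyle\sum\lambda_i(n-\lambda_i)+\sum\mu_i(n-\mu_i)
-\min(|\lambda|,|\mu|).$$

We use two more facts. First, if $\lambda$ occurs in the Littlewood--Richardson
product of partitions $\lambda^j$, then $\lambda$ lies between their union and
their sum in the dominance order [15, I.9]. Therefore
$$\textstyle\sum_{i,j}(\lambda^j_i)^2\le\sum_i\lambda_i^2\le
\sum_i\bigl(\sum_j\lambda^j_i\bigr)^2 .$$
Second, let $0\le\beta_j\le m_j\le m$, $z=\sum\beta_j$ and $M=\sum m_j$. The
concavity of $\xi(1-\xi)$ gives
\begin{equation}
\textstyle\sum_j\beta_j(m_j-\beta_j)\le(m/M)\,z(M-z).
\end{equation}

(1) Let $E=E_\lambda$ and $E'=\bigotimes E_{\lambda^j}$, and put
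$z_i=\sum_j\lambda^j_i$. Then $\tau(E)\ge\frac12\sum z_i(n-z_i)$, while
$\tau_x(E')=\frac12\sum_{i,j}\lambda^j_i(m_j-\lambda^j_i)$. Apply (4) for each
$i$.

(2) By the branching rules, $E$ comes from a pair $(\lambda,\mu)$, and $E'$ comes
from a pair $(\lambda^0,\mu^0)$ of size $r$ and partitions $\nu^1,\dots,\nu^e$ of
$m$, with the following property. There are partitions $\lambda^j,\mu^j$
($1\le j\le e$) such that $\nu^j$ occurs in the product of $\lambda^j$ and
$\mu^j$, $\lambda$ occurs in the product of $\lambda^0,\dots,\lambda^e$, and
$\mu$ occurs in the product of $\mu^0,\dots,\mu^e$. In type $D$ we may assume
that $|\lambda^0|\le|\mu^0|$.

Call the vectors $(\lambda^0_i,\dots,\lambda^e_i)$ and $(\mu^0_i,\dots,\mu^e_i)$
{\em columns}. In type $B$ put $\delta=0$ on the $\lambda$-columns and $\delta=1$
on the $\mu$-columns. In type $D$ put $\delta=-1$ on the $\lambda$-columns and
$\delta=0$ on the $\mu$-columns. For a column $(u,\beta_1,\dots,\beta_e)$ set
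$$u'=r+\delta-u,\qquad M=em,\qquad z=\textstyle\sum\beta_j,\qquad z'=M-z.$$
All these numbers are nonnegative; for $\delta=-1$ this holds because
$u\le r/2$ and $r\ge1$. The two facts above yield
$$\tau(E)\ge\sum(u+z)(u'+z'),\qquad 2\tau_x(E')\le\sum(2uu'+zz'/e),$$
where both sums run over the columns. It suffices to compare the summands, that
is, to prove that
\begin{equation}
(n+1)uu'+(n/e-n+1)zz'\le(n-1)(uz'+zu').
\end{equation}

In case (i) the coefficient of $zz'$ is not positive, and
$uz'+zu'\ge M\min(u,u')$. Also $uu'\le\rho\min(u,u')$, where $\rho=r$ in type $B$
and $\rho=r-1$ in type $D$. The bounds on $r$ give $(n+1)\rho\le(n-1)M$, and (5)
follows.

In case (ii) we have $u+u'\in\{1,2\}$, and the coefficient of $zz'$ is $1$. If
$uu'=0$, then the right side of (5) is at least $(n-1)\min(z,z')\ge zz'$.
Otherwise $u=u'=1$, and (5) follows from $n+1+M^2/4\le(n-1)M$, which holds for
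$n\ge4$ and $M\in\{n-2,n-1\}$.

Finally let $W$ be of type $B_3$ and $e=r=1$. The argument for $uu'=0$ is
unchanged. If $u=u'=1$, then $z+z'=2$ and $2+zz'\le\frac34(1+z)(1+z')$.
\end{proof}

The right side of (3) is nonzero only for even $q$. There we use the next lemma.

\begin{lem}
Let $q$ be even and let $G$ be a symplectic or orthogonal group of rank $n\ge3$.
If $D(\chi)>0$, then $D(\chi)>nk(\chi)$.
\end{lem}

\begin{proof}
We may assume that $k\ge1$. As $q$ is even, $W_s$ is parabolic. It is a product
of symmetric groups and one factor $W(X_c)$, with $X$ equal to $B$ or $D$, and
$k$ is determined by the family $\cF$ of that factor. The symbols of the family
$\cF\otimes\sgn$ have $2k+1$ unrepeated entries in type $B$ and $2k+2$ in type
$D$ [12, 4.5, 4.6]. In particular $c\ge k(k+1)$.

Place the $k+1$ largest unrepeated entries in the first row of the symbol and the
others in the second. This gives a member $E$ of $\cF$ that comes from a pair
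$(\lambda,\mu)$ in which $\lambda$ has at least $k+1$ nonzero parts. Put
$L=|\lambda|$. Then $\sum\lambda_i^2\le(L-k)^2+k$. In either type the formulas of
Lemma 5, applied to $W(X_c)$, give
\begin{align*}
\tau(E)&\ge c^2-(L-k)^2-k-(c-L)^2-(c-L)\\
&=k(2L-k-1)+(2L-1)(c-L)\ \ge\ k(2c-k-1).
\end{align*}
Since $N-N_s\ge2c(n-c)$, we obtain from (a) that
$$D(\chi)\ge2c(n-c)+k(2c-k-1).$$
The first summand is at least $k(n-c)$, strictly so if $n>c$. The second is at
least $kc$, strictly so if $c>k+1$. If $c=n\ge3$, then $c\ge k(k+1)$ implies
$c>k+1$. The lemma follows.
\end{proof}

For the exceptional types we use the following table.
$$\begin{array}{c|cccccc}
 & G_2 & {}^3D_4 & F_4 & E_6,{}^2E_6 & E_7 & E_8\\\hline
N & 6 & 12 & 24 & 36 & 63 & 120\\
D_1 & 3 & 5 & 8 & 11 & 17 & 29\\
D_2 & & 8 & & 16 & & 46\\
p_0 & 5 & 5 & 7 & 5 & 7 & 7\\
N_0 & 1 & 2 & 3 & 7 & 8 & 17
\end{array}$$
Call $\chi$ a {\em reflection character} if $W_s=W$ and $\cF_s=\{V\otimes\sgn\}$,
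where $V$ is the reflection representation. If $D(\chi)>0$, then
$D(\chi)\ge D_1$. If moreover $\chi$ is not a reflection character, then
$D(\chi)\ge D_2$ in the three columns where $D_2$ is given. For $W_s=W$ this is
read from the unipotent degrees in [11, 13.9]. For $W_s\ne W$ it follows from
$D(\chi)\ge N-N_s$, since in the six columns $N_s$ is at most $3$, $4$, $16$,
$20$, $36$, $64$. (For ${}^3D_4$ only subsystems stable under a triality twist
occur.)

\begin{lem}
Let $G$ be of one of the types in the table, and let $p\ne\ell$ be a prime
dividing $|G|$. If $p\ge p_0$, then $G$ has an element $x$ of order $p$ with
$N_x\le N_0$. If $G$ is of type $F_4$ and $p=5$, then there is such an $x$ with
$N_x\le4$.
\end{lem}

\begin{proof}
Let $e$ be the order of $q$ modulo $p$ and let $\bS$ be a Sylow $\Phi_e$-torus of
$\bG$. Let $N'$ be the number of positive roots of $C_\bG(\bS)$. By the tables in
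[16], $N'\le3$. Moreover, $N'=0$ in types $G_2$, ${}^3D_4$, $F_4$, and $N'=0$ in
all types if $p\le7$, apart from the case $E_7$, $p=5$, which we have excluded.

Let $A\ne1$ be the group of elements of $\bS^F$ of order dividing $p$. We claim
that $\bS$ is central in $\bM=C^\circ_\bG(A)$. Otherwise some $F$-simple
component $\bM_1$ of $\bM$ contains a nontrivial Sylow $\Phi_e$-torus
$\bS_1\le\bS$, and all elements of order $p$ in $\bS_1^F$ are central in $\bM_1$.
As $p\ge5$, the group $\bM_1$ has one or two simple factors, of type $A_{p-1}$,
and $p$ divides $|Z(\bM_1)^F|$. But then $\bS_1^F$ has $p$-rank at least $p-1$,
whereas $Z(\bM_1)$ has $p$-rank at most $2$. This proves the claim.

So exactly $N-N'$ positive roots are nontrivial on $A$, and each of them is
trivial on a subgroup of index $p$. The mean of $N_x$ over $x\in A$ is therefore
$N'+(N-N')/p$. Since $N_x=N$ for $x=1$, some $x\ne1$ satisfies
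$N_x<N'+(N-N')/p$. This gives all the stated bounds.
\end{proof}

\section{Proof of the main theorem}

We first prove Theorem 3, then consider $p=\ell$, and then deal with the cases
that are left. In the proof of Theorem 3, $y$ is a regular semisimple element of
$G$ and $\zeta$ is a primitive $p$th root of unity in characteristic $\ell$. By
Lemma 3 it suffices to find $x\in G$ of order $p$ that satisfies (1). In the
classical types, and for the other pairs $(G,p)$ to which we apply Lemma 4, the
prime $p$ is good. Hence the centralizer of $x$ is a Levi subgroup.

\medskip\noindent{\bf Linear and unitary groups.}
Let $G=\SL_n(q)$ with $\varepsilon=1$, or $G=\SU_n(q)$ with $\varepsilon=-1$. In
this case we do not need $G$ to be quasisimple. Let $e\le n$ be the order of
$\varepsilon q$ modulo $p$.

Suppose that $e\ge3$, and write $n=em+r$ with $0\le r<e$. There is $x\in G$
having each of the $e$ eigenvalues $\zeta^{(\varepsilon q)^i}$ with multiplicity
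$m$, and the eigenvalue $1$ with multiplicity $r$. Both $m$ and $r$ are less than
$n/2$.

Suppose that $e\le2$. Then $\SL_2(q)$ has an element with eigenvalues
$\zeta^{\pm1}$. For $n=2$ let $x$ be this element. For $n\ge3$ write $n=2m+r$
with $r\in\{1,2\}$, and let $x$ have the eigenvalues $\zeta$, $\zeta^{-1}$, $1$
with multiplicities $m$, $m$, $r$. These are less than $n/2$ unless $n=4$.

When all multiplicities are less than $n/2$, Lemma 5(1) provides $\eta>0$, and
(3) holds because $k=0$. For $n=2$ we have $N_x=0$. For $n=4$ and $e\le2$ we have
$N_x=1$, and every positive $D(\chi)$ is at least $3$. In these two cases (2)
holds.

\medskip\noindent{\bf Symplectic and orthogonal groups.}
Let $G$ be of type $C_n$ ($n\ge2$), $B_n$ ($n\ge3$), or $D_n$ or ${}^2D_n$
($n\ge4$). For even $q$ we identify $B_n$ with $C_n$. Let $e\le n$ be the least
positive integer with $q^e\equiv\pm1\pmod p$. The group $\Sp_{2e}(q)$, and one of
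the groups $\SO^\pm_{2e}(q)$, has an element of order $p$ with the $2e$ distinct
eigenvalues $\zeta^{\pm q^i}$. For $n=em+r$ take the orthogonal sum of $m$ copies
of this element and an identity map. Its lift $x\in G$ of order $p$ has
$W_x=W(X_r)\times(S_m)^e$. In types $D_n$ and ${}^2D_n$ this is possible whenever
$r\ge1$, because the fixed space may have either sign. It is also possible for
$e=n$, because $p$ divides $|G|$.

If $e=n$, then $N_x=0$ and (2) holds. If $2\le e<n$, choose $0\le r<e$ in types
$B$ and $C$, and $1\le r\le e$ in types $D$ and ${}^2D$. If $e=1$ and $n\ge4$,
choose $r=1$ in types $B$ and $C$, and $r=2$ in types $D$ and ${}^2D$. In both
cases $n\ge3$, and Lemma 5(2) gives $\eta=1/n$. For odd $q$ inequality (3) is
clear, since $v(2^k)=0$. For even $q$ we have $v(2^k)\le k$, and (3) follows from
Lemma 6.

There remains $e=1$, $n\le3$. In type $B_3$ with $q$ odd take $r=1$ and
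$\eta=1/4$. If $G=\Sp_{2n}(q)$, then the maximal torus containing $y$ lies in a
subgroup $\prod_i\SL_2(q^{n_i})$ with $\sum n_i=n$, and the components of $y$ are
regular. The prime $p$ divides the order of each factor, so the linear case
applies to each component.

\medskip\noindent{\bf Exceptional groups.}
Let $G$ be of one of the types in the table. If $p\ge p_0$, take $x$ from Lemma
7. In types $G_2$ and ${}^3D_4$ we must also consider $p=3$. There let $x$ be an
element of order $3$ in a long root subgroup $\SL_2(q)$. Then $W_x$ is of type
$A_1$ and $A_1^3$, respectively.

In types $G_2$, $F_4$ and $E_7$ we have $2N_x<D_1$, so (2) holds. (Here Lemma 4
is not used.) In the other types $2N_x<D_2$, so only the reflection characters
remain. For them $k=0$, and $E=V\otimes\sgn$ in Lemma 4. The restriction of $V$
to $W_x$ is a sum of trivial modules and of the reflection representations of the
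components of $W_x$. Hence $\tau_x(E')\le h_x-1$, where $h_x$ is the largest
Coxeter number of a component (and $h_x=1$ if $W_x=1$). Our bounds on $N_x$ give
$h_x\le2$ for ${}^3D_4$, $h_x\le4$ for $E_6$ and ${}^2E_6$, and $h_x\le6$ for
$E_8$. Thus $2\tau_x(E')<D_1\le D(\chi)$, and Lemma 4 gives (1).

\medskip\noindent{\bf Suzuki and Ree groups.}
In ${}^2B_2(q)$ and ${}^2G_2(q)$ every semisimple element $x\ne1$ of odd order is
regular, so (1) holds.

Let $G={}^2F_4(q)$ with $q\ge8$, so that $v(|G|)=12$. An element $x$ of order $p$
has $v(|C_G(x)|)\le2$ if $p\ge5$, and $v(|C_G(x)|)\le3$ if $p=3$. Apart from the
Steinberg character, all irreducible characters have $v(\chi(1))\le5$, with the
exception of two of degree
$$q^6\sqrt{q/2}\,(q-1)(q+1)^2(q^2-q+1);$$
see [11, 13.9] and [17]. For these two, $v(\chi(1))<8$. They also have $3$-defect
zero, so they vanish on elements of order $3$. Thus (1) holds in every case, and
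Theorem 3 is proved.

\medskip
From now on $G$ is quasisimple, $S=G/Z(G)$, and $X=\{g\in G:g^p=1\}$. If the
elements $y_1,y_2$ of Lemma 2 lie in $X^2$, then $w_p(S)\le4$. So Theorem 1 holds
under the hypotheses of Theorem 3.

\medskip\noindent{\bf The defining characteristic.}
Let $p=\ell$. By Lemma 1 it suffices to show that every unipotent element $u$ is
a product of two elements of order dividing $p$.

Suppose that $G$ is classical. Since $p$ is odd, the natural module splits into
$u$-invariant summands, mutually orthogonal if there is a form, on each of which
$u$ is a regular unipotent element of a group $\GL_m$, $\GU_m$, $\Sp_{2m}$ or
$\SO_{2m+1}$ [18]. It is enough to treat one summand. The relative Dynkin diagram
of its group is a path. For each node choose an element of the root subgroup with
nontrivial simple root coordinate. Let $u_1$ and $u_2$ be the products of these
elements over the odd and the even nodes. The root subgroups have exponent $p$,
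and those at nonadjacent nodes commute, so $u_1^p=u_2^p=1$. The product $u_1u_2$
is regular unipotent. In good characteristic all regular unipotent elements are
conjugate under inner-diagonal automorphisms, so $u$ has the required form.

Suppose that $G$ is exceptional and not a Ree group. Let $U$ be a Sylow
$p$-subgroup containing $u$. For a standard parabolic subgroup with unipotent
radical $R$ and Levi factor $L$ we have $U=R\,(U\cap L)$. A $p$-group of class
less than $p$ that is generated by elements of order $p$ has exponent $p$. So it
suffices to choose an $F$-stable parabolic subgroup for which the unipotent
radical and the maximal unipotent subgroups of the Levi factor have class less
than $p$. We take Levi factors of the following types; the last row bounds both
classes.
$$\begin{array}{cccccc}
G_2 & {}^3D_4 & F_4 & E_6,{}^2E_6 & E_7 & E_8\\\hline
A_1 & A_1^3 & A_1A_2 & A_1A_2^2 & A_1A_2A_3 & A_3A_4\\
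2 & 2 & 3 & 3 & 4 & 5
\end{array}$$
This settles $p=\ell$ in these types, except when $p=3$ in the last four columns
or $p=5$ in type $E_8$.

Finally let $G={}^2G_2(q)$ and $p=3$. The elements $y_i$ are regular of prime
power order, and hence of odd order. By [19], each of them lies either in a
subgroup $\PSL_2(q)$, or in a cyclic subgroup of order $q\pm\sqrt{3q}+1$ on which
an element $z$ of order $3$ acts without fixed points. In the first case
$y_i\in X^2$ by Lemma 1. In the second, $y_i=z^{-1}(zy_i)$ and $zy_i$ has order
$3$.

\medskip\noindent{\bf The primes $3$ and $5$ in the large exceptional groups.}
The following cases are left:
\begin{itemize}
\item $p=3$ in types $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$, with any $\ell$;
\item $p=5$ in type $E_8$, with any $\ell$;
\item $p=5\ne\ell$ in types $F_4$ and $E_7$.
\end{itemize}
Let $y$ be one of the elements of Lemma 2. It is an $r$-element for a prime $r$,
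and we let $d$ be the order of $q$ modulo $r$. We show that $y\in X^2$. The Sylow
$r$-subgroups of $G$ are cyclic and lie in $\Phi_d$-tori. If $d\ne12$, then a
conjugate of $y$ therefore lies in the image of the following group $H$, which
comes from an $F$-stable subsystem subgroup [20].
$$\begin{array}{c|cccccc}
G & F_4,E_6,{}^2E_6 & E_6 & {}^2E_6,E_7 & E_7 & E_8 & E_8\\
d & 8 & 9 & 18 & 7 & 24 & 20\\
H & \SL_2(q^4) & \SL_3(q^3) & \SU_3(q^3) & \SL_2(q^7) & \SU_3(q^4) & \SU_5(q^2)
\end{array}$$
(For $d=8$ the subsystem is $A_1^4\subset D_4$, with its factors permuted
cyclically.) For $E_7$ and $p=5$ we use instead $H={}^2E_6(q)$ when $d=18$, and
$H=\SL_7(q)$ when $d=7$. In all cases $y$ lifts to a regular semisimple element
of $H$, and $p$ divides $|H|$.

If $p\ne\ell$, then $y\in X^2$ by Theorem 3 applied to $H$. If $p=\ell$, then all
unipotent elements of $H$ have order dividing $p$, and Lemma 1 applies, unless
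$p=3$ and $H=\SU_5(Q)$ with $Q=q^2\ge9$.

In this last case we use the Frobenius formula in $\GU_5(Q)$. Let $u\in H$ be
unipotent with Jordan blocks of sizes $3$ and $2$, so that $u^3=1$. The
centralizer of $y$ is a torus $T$ of order $Q^5+1$. As $5$ is prime, the
characters that do not vanish at $y$ are of two kinds.

The first kind consists of the unipotent characters labelled by hooks, each
multiplied by one of the $Q+1$ linear characters. They take the value $\pm1$ at
$y$. Their values at $u$ are given by the Kostka--Foulkes polynomials evaluated
at $-Q$ [15, 21], and they vanish unless the hook dominates $(3,2)$. This leaves
the linear characters, and $Q+1$ characters of degree $Q(Q-1)(Q^2+1)$ with value
$\pm Q$ at $u$.

The second kind consists of fewer than $Q^5/5$ characters $\pm R_T(\theta)$ of
degree $(Q+1)(Q^2-1)(Q^3+1)(Q^4-1)$. They satisfy $|\chi(y)|\le5$ and
$|\chi(u)|=Q+1$. Hence
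\begin{align*}
\Bigl|\sum_\chi\frac{|\chi(u)|^2\chi(y^{-1})}{\chi(1)}\Bigr|
\ge(Q+1)\Bigl(1&-\frac{Q}{(Q-1)(Q^2+1)}\\
&-\frac{Q^5}{(Q^2-1)(Q^3+1)(Q^4-1)}\Bigr)>0,
\end{align*}
and again $y\in X^2$.

Now let $d=12$, so that $G=F_4(q)$. The torus $T=C_G(y)$ has order
$\Phi_{12}(q)$, which is prime to $6$, and $N_G(T)/T$ is cyclic of order $12$. An
element $z\in N_G(T)$ of order $3$ acts nontrivially on the cyclic $r$-group
$\langle y\rangle$, and so acts on it without fixed points. Thus $y=z^{-1}(zy)$
settles $p=3$.

For $p=5$ take $x$ with $N_x\le4$, by Lemma 7. If $W_s$ is of type $B_4$ or
$C_4$, then $\Phi_{12}(q)$ divides $\chi(1)$. So $\chi$ has $r$-defect zero and
$\chi(y)=0$. Every other proper subsystem of $F_4$ has at most $12$ positive
roots, and for $W_s=W$ the least positive value of $D(\chi)$ is $11$. Hence (2)
holds for all characters that occur in Lemma 3, and $y\in X^2$.

\medskip\noindent{\bf The derived groups.}
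The simple groups $\Sp_4(2)'\simeq\PSL_2(9)$, $G_2(2)'\simeq\SU_3(3)$ and
${}^2G_2(3)'\simeq\SL_2(8)$ have been covered above. Let $S={}^2F_4(2)'$ and let
$x$ have order $p\in\{3,5,13\}$. By [22], $|C_S(x)|\le108$, and $S$ has five
nontrivial irreducible characters of degree less than $300$. These have degree at
least $26$ and satisfy $|\chi(x)|\le3$. Therefore
$$\sum_{\chi\ne1}\frac{|\chi(x)|^4}{\chi(1)^2}\le
\frac{5\cdot3^4}{26^2}+\frac{108^2}{300^2}<1.$$
By the Frobenius formula, each element of $S$ is a product of four conjugates of
$x^{\pm1}$. This completes the proof of Theorem 1.

\medskip
In Theorem 2 the case $p=2$ is the main result of [3]. For odd $p$ the
alternating and sporadic groups are covered by [5], and the groups of Lie type by
Theorem 1. The constant four is attained by [4]. \qed

\end{document}
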